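# Pseudogap Regime of the Three-Dimensional Fermi Gas at Arbitrarily Weak Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show, in an expansion controlled by $T_c/\varepsilon_F$, that the pseudogap temperature of the three-dimensional Fermi gas does not merge with the critical temperature on the BCS side. The spectral weight function has a second, back-bending branch for $T_c\le T<T^*$, where $(T^*-T_c)/T_c\to(\pi^2/4)(T_c/\varepsilon_F)/(k_Fa)^2$ as the scattering length $a\to0^-$. The density of states has a dip up to a lower temperature, which we also determine. The second branch stops short of the Fermi momentum, where the spectrum has a single peak even at $T_c$. Of the three usual spectral signatures, only a splitting at $k_F$ therefore requires a finite coupling. For a gas with $2N$ components and large $N$ we obtain the temperature of the dip in closed form at every coupling with positive chemical potential, including unitarity.

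---

A Fermi gas with tunable attraction is the simplest system in which pairing can precede superfluidity. Magierski, Wlazłowski and Bulgac [1] extracted its spectral weight function $A(\mathbf p,\omega)$ from Quantum Monte Carlo data and placed the onset of a pseudogap regime at $(k_Fa)^{-1}\approx-0.05$. Later simulations [2,3] and momentum-resolved spectroscopy [4] support pairing above $T_c$ at unitarity. On the BCS side it is customary to set $T^*=T_c$, and the coupling at which the two temperatures separate is still debated [2,5]. Finite resolution cannot distinguish a weak feature from an absent one, so a basic question remains: does the pseudogap regime have an onset at all? Here we answer it by calculating $A(\mathbf p,\omega)$ asymptotically at weak attraction, down to and including $T_c$. The answer depends on the signature used, and for two of the three standard ones it is no.

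The signatures are easiest to recognize in the BEC limit, where the fermions form dimers far above $T_c$:

1. $A(\mathbf p,\omega)$ has two branches, one of which bends back.
2. The density of states has a dip near the Fermi level.
3. $A(\mathbf p,\omega)$ has two maxima at the Fermi momentum itself.

In BCS theory all three appear together at $T_c$. We denote by $T^*$ and $T_d$ the temperatures at which the first and second disappear. We consider only the neighborhood of the Fermi surface. This excludes the back-bending at $p\gg k_F$, which is a short-distance effect present in any interacting gas [6].

Let $\hbar=k_B=1$ and $\lambda=k_F|a|\ll1$ with $a<0$, so that $T_c\simeq0.277\,\varepsilon_F\,e^{-\pi/2\lambda}$ [7]. Let $\xi$ be the quasiparticle energy measured from the chemical potential and $v$ the Fermi velocity. In the Supplemental material we derive the retarded Green's function

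$$
G^{-1}(\mathbf p,\omega)\simeq\omega-\xi+i\Gamma(\omega)+2i\gamma\ln\frac{T}{w-i(\omega+\xi)},\qquad w=v\kappa+\Gamma(\omega), \tag{1}
$$

where

$$
\Gamma(\omega)=c\,(\omega^2+\pi^2T^2),\qquad c\simeq\frac{\lambda^2}{2\pi\varepsilon_F},\qquad
\gamma=\frac{3\pi^3}{7\zeta(3)}\frac{T^3}{\varepsilon_F^2},\qquad
(v\kappa)^2=\frac{48\pi^2T^2}{7\zeta(3)}\ln\frac{T}{T_c}. \tag{2}
$$

Here $\Gamma$ is the collisional width and $\kappa$ is the inverse correlation length of the pair field. The logarithm describes the conversion of a particle into a hole and a slow pair. It produces a ridge of width $w$ along $\omega=-\xi$. Equation (1) holds through the critical region, because a quasiparticle decays before it travels far enough to sense non-Gaussian fluctuations.

The ridge is exponentially lower than the collisional background, since $\gamma/\Gamma_0\propto(T_c/\varepsilon_F)/\lambda^2$ with $\Gamma_0=\Gamma(0)$. It is also exponentially narrower, so it can still create a maximum of $A=-2\,\mathrm{Im}\,G$. The background $2\Gamma(\omega)/(\omega-\xi)^2$ has a minimum at $\omega=-\pi^2T^2/\xi$, and the ridge crosses this minimum at $|\xi|=\pi T$. On cooling, the second branch first appears there, when the curvature of the ridge exceeds that of the background. This happens at

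$$
\boxed{\;\frac{T^*-T_c}{T_c}\simeq\frac{\pi^3T_c^3}{8\,\varepsilon_F^2\,\Gamma_0}\simeq\frac{\pi^2}{4}\,\frac{T_c/\varepsilon_F}{(k_Fa)^2}\;} \tag{3}
$$

With the exact width $\Gamma_0$ and $\varepsilon_F=k_Fv/2$, the first expression includes all orders in $k_Fa$ and has an exponentially small relative error. The second has a relative error $O(\lambda)$.

Below $T^*$ the branch lengthens. For $T-T_c\ll T^*-T_c$ it exists at those momenta for which

$$
c\,\big|\xi^2-\pi^2T^2\big|\,\big[v\kappa+c(\xi^2+\pi^2T^2)\big]<\gamma|\xi| . \tag{4}
$$

At $T_c$ this is the interval

$$
\frac{7\zeta(3)}{12\pi}\,\lambda^4<\frac{|\xi|}{T_c}<\Big(\frac{12\pi^5}{7\zeta(3)}\Big)^{1/3}\lambda^{-4/3}, \tag{5}
$$

with coefficients $0.22$ and $7.6$. The lower end never reaches $\xi=0$. At the Fermi momentum the spectrum is a single Lorentzian peak of half-width $\Gamma_0$ at all $T\ge T_c$, so the third signature is absent at weak coupling. A gap fitted with the BCS dispersion, as in Ref. [1], measures this third signature.

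The density of states nevertheless has a dip, which survives up to

$$
\frac{T_d-T_c}{T_c}\simeq\frac{3\sqrt3\,\pi}{8}\,\frac{T_c}{\varepsilon_F}. \tag{6}
$$

Thus $T_c<T_d<T^*$ for every sufficiently weak attraction. Table I shows the size of these windows.

| $(k_Fa)^{-1}$ | $T_c/\varepsilon_F$ | $(T^*-T_c)/T_c$ | $(T_d-T_c)/T_c$ | $\gamma/\Gamma_0$ | $w/2\pi T$ at $T^*$ |
|---|---|---|---|---|---|
| $-2$ | $1.2\times10^{-2}$ | 0.12 | 0.024 | 0.34 | 0.41 |
| $-3$ | $2.5\times10^{-3}$ | 0.055 | 0.0051 | 0.16 | 0.28 |
| $-4$ | $5.2\times10^{-4}$ | 0.020 | 0.0011 | 0.058 | 0.17 |
| $-5$ | $1.1\times10^{-4}$ | 0.0066 | 0.00022 | 0.019 | 0.10 |

*Table I. Leading-order values from Eqs. (2), (3) and (6). The last two columns must be small for the expansion to apply, so the upper rows are only indicative.*

The calculation extends to strong coupling if the gas has $N$ copies of each spin state and $N$ is large [8]. For every coupling with $\mu>0$ at $T_c$ we find

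$$
\frac{T_d-T_c}{T_c}\simeq\frac{3\sqrt3\,mT_c}{8\pi Nv}\left[\frac{m}{8\pi a}+\frac{3n}{2\mu}\Big(1-\frac{m}{8\pi aK}\Big)\right]^{-1}. \tag{7}
$$

Here $v=\sqrt{2\mu/m}$, while $n$ and $K=\partial n/\partial\mu$ refer to one component of the ideal gas at $T_c$. Equation (7) equals $0.88/N$ at unitarity and reduces to Eq. (6), divided by $N$, at weak coupling. For $1/a\le0$ the second branch survives in a window above $T_c$ that stays finite as $N\to\infty$.

Several ingredients of this work are known. The logarithmic damping and a fluctuation dip in the density of states belong to the theory of superconducting fluctuations [9,10]. The closest study is that of Lange, Tsyplyatyev and Kopietz [11]. They treat the clean three-dimensional case, justify the static approximation near $T_c$, and cut off the logarithm by critical fluctuations. In the dilute gas, collisions cut it off first. Shadow branches above $T_c$ have been found in boson–fermion models [12] and in $T$-matrix calculations [13,14]. The temperatures associated with the density of states and with the spectral weight were distinguished in Ref. [14].

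The results of the $T$-matrix calculations depend on the degree of self-consistency. In some schemes there is a range of couplings with no dip even at $T_c$ [15]. At unitarity both a weak [16] and a pronounced [17] pseudogap have been reported. To our knowledge, Eqs. (3)–(7) are the first controlled expressions for the boundaries of the regime on the fermionic side of the crossover. They provide limits against which such schemes can be tested.

Our derivation uses diagrammatic power counting at the usual level of rigor of Fermi-liquid theory, and is not a mathematical theorem. It gives no new number for the two-component gas near unitarity, where $1/N$ corrections are large. It also does not locate the coupling at which the peak at $k_F$ splits.

In summary, a second spectral branch and a dip in the density of states persist above $T_c$ at arbitrarily weak attraction, in windows whose asymptotic widths we have determined. Both features fade exponentially, so any method with finite resolution will find an apparent onset for them. Among the three signatures, only the splitting at the Fermi momentum is absent at weak coupling.

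---

# Supplemental material

## I. Spectral weight function from the pair propagator

We write $\tau=T/\varepsilon_F$, $t=\ln(T/T_c)$ and $u=\omega+\xi$, and consider

$$T_c\le T\le2T_c,\qquad |\omega|,|\xi|\le T/\lambda^2 .$$

The symbol $\tilde O(x)$ means a bound by $x$ times a fixed power of $1/\lambda$, that is, of $\ln(1/\tau)$. The quasiparticle residue is absorbed into the propagators and vertices. We set $\varepsilon_F=k_Fv/2$, and $N_0=k_F^2/2\pi^2v$ is the density of states per spin.

We use two standard results. The first is that the leading low-energy damping of a three-dimensional Fermi liquid is $\Gamma(\omega)=c(\omega^2+\pi^2T^2)$ to all orders in the interaction [18]. To lowest order [19], the golden rule gives

$$c=\frac{\pi}{2}\Big(\frac{4\pi aN_0}{m}\Big)^2\big\langle\delta(\xi_{\mathbf p+\mathbf p'-\mathbf p''})\big\rangle ,$$

with $\mathbf p'$ and $\mathbf p''$ averaged over the Fermi surface. At fixed $Q=|\mathbf p+\mathbf p'|$ the average over $\mathbf p''$ is $1/2vQ$. The variable $Q$ has density $Q/2k_F^2$ on $(0,2k_F)$. The full average is therefore $1/4\varepsilon_F$, and $c=\lambda^2[1+O(\lambda)]/2\pi\varepsilon_F$.

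The second is the Cooper-channel amplitude at total momentum $q\ll k_F$ [10]:

$$
\mathcal D^R(\mathbf q,z)=\frac1{N_0D},\qquad
D=t+\Big\langle\psi\Big(\frac12-\frac{i(z-v\,\hat{\mathbf n}\cdot\mathbf q)}{4\pi T}\Big)\Big\rangle_{\hat{\mathbf n}}-\psi\Big(\frac12\Big). \tag{S1}
$$

Here $\psi$ is the digamma function and the average is over directions $\hat{\mathbf n}$. Particle–hole corrections enter only through $T_c$ and $v$, for which we use the exact values. At $z=0$ and small $q$,

$$D=\ell^2(q^2+\kappa^2),\qquad \ell^2=\frac{7\zeta(3)v^2}{48\pi^2T^2},\qquad \kappa^2=t/\ell^2 .$$

Take the 3-axis along $\mathbf p$ and put $\xi'=\xi_{\mathbf q-\mathbf p}=\xi-vq_3$. The self-energy with one such pair line is

$$T\sum_\nu\int\frac{d^3q}{(2\pi)^3}\frac{\mathcal D(\mathbf q,i\nu)}{i\omega_n-i\nu+\xi'} .$$

With $z=\omega+\xi'+i0$, its retarded continuation is

$$
\Sigma_1=\int\!\frac{d^3q}{(2\pi)^3}\left\{\frac{T\,\mathcal D(\mathbf q,0)}{z}+T\sum_{\nu\ne0}\frac{\mathcal D(\mathbf q,i\nu)}{z-i\nu}-\big[n_B(z)+f(\xi')\big]\mathcal D^R(\mathbf q,z)\right\}, \tag{S2}
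$$

where $n_B$ and $f$ are the Bose and Fermi functions. The last term vanishes at $\omega=i\omega_n$ and cancels the poles at $z=i\nu$ in the upper half-plane.

We now show that only the first term of Eq. (S2) has structure on scales below $T$, even at $t=0$.

In the second term, $|z-i\nu|\ge2\pi T$ and $D\ge t+2\ln2$, so nothing is singular.

In the third term, shift the contour by $q_3\to q_3-i\sigma/v$ with $0<\sigma\le\pi T/2$. An analytic cutoff at $q\ll k_F$ does not affect this step. After the shift,

$$\mathrm{Im}\,z=\mathrm{Im}\,\xi'=\sigma,\qquad \mathrm{Im}(z-v\,\hat{\mathbf n}\cdot\mathbf q)=\sigma(1+n_3)\ge0$$

for every direction. The partial-fraction series of $\psi$ gives $\mathrm{Re}\,\psi(x+iy)\ge\psi(x)$ for $x>0$. Hence

$$
\mathrm{Re}\,D\ \ge\ t+\Big\langle\psi\Big(\frac12+\frac{\sigma(1+n_3)}{4\pi T}\Big)\Big\rangle-\psi\Big(\frac12\Big)>0 . \tag{S3}
$$

No pole is crossed. At $\sigma=\pi T/2$ we have $\mathrm{Re}\,D>t+0.48$, and the poles of $n_B$ and $f$ lie at least $\pi T/2$ from the contour. The integrand is therefore smooth on the scale $T$, uniformly in $t\ge0$.

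It follows that momenta $q\lesssim T/v$ contribute $O(T^3/N_0v^3)=O(T\tau^2)$ to these two terms, and each frequency derivative costs a factor $1/T$. At larger $q$ one can expand in $(T,\omega,\xi)/vq$. Together with the rest of the perturbation series, these momenta produce $\Gamma(\omega)$ and the renormalized dispersion. The next term in the damping is $\tilde O(T\tau^2)$.

In the first term we must keep the width of the intermediate hole, which replaces $z$ by $z+i\Gamma(\omega)$. For $t\ll1$ and $r\gg\ell$ the static pair correlation function is

$$
C(r)=T\!\int\!\frac{d^3q}{(2\pi)^3}\,\mathcal D(\mathbf q,0)\,e^{i\mathbf q\cdot\mathbf r}=\frac{2\gamma v}{r}\,e^{-\kappa r},\qquad
\gamma=\frac{T}{8\pi N_0\ell^2v}. \tag{S4}
$$

Since $N_0v^3=2\varepsilon_F^2/\pi^2$, this is the $\gamma$ of Eq. (2). Writing the denominator as a time integral gives

$$
\Sigma_s=-i\int_0^\infty ds\;e^{i(u+i\Gamma)s}\,C(vs)=-2i\gamma\ln\frac{T}{w-iu}+\text{regular terms}. \tag{S5}
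$$

The regular terms come from $s\lesssim1/T$. When $t$ is of order one, $w\gtrsim T$ and the whole of Eq. (S5) is regular.

## II. Size of the omitted terms

Four kinds of correction remain. The expansion parameter is $\gamma/w\le\gamma/\Gamma_0=\tilde O(\tau)$.

**Additional static pair lines.** In the time representation the fermion moves along $\mathbf p$, forward as a particle and backward as a hole. Each pair line joins a particle-to-hole vertex to a hole-to-particle vertex. The total length of the hole segments equals the difference between the summed positions of the two kinds of vertex. It is therefore at most the total length of the pair lines.

In an irreducible diagram every particle segment is spanned by a pair line. Its length is at most that of this line plus the hole segments. Pair lines decay at the rate $v\kappa$ and segments at the rate $\Gamma$, so all times are cut off at $\sim1/w$.

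One more pair line brings two time integrals and a factor $C\sim\gamma/s$. It multiplies the diagram by $\tilde O(\gamma/w)$, and each frequency derivative costs at most $1/w$.

**Non-Gaussian fluctuations.** The quartic Ginzburg–Landau coefficient is of order $N_0/T^2$. At distance $r$ its dimensionless strength is $r/(N_0T\ell^4)\sim\gamma r/v$. Equation (S5) samples only $r\lesssim v/w$, so the relative correction is again $\tilde O(\gamma/w)$.

The relation $\kappa^2=t/\ell^2$ fails in the critical region $t\lesssim\tau^4$. There, however, $v\kappa\lesssim T\tau^2\ll\Gamma_0$, so $\kappa$ drops out of $w$.

**Collisions that span a pair vertex.** The collision rate $\Gamma$ is spread over energy transfers of order $T$. Its density $\Gamma/T$ multiplies

$$\int d\omega'\,\big\langle(2\omega'-v\,\hat{\mathbf n}\cdot\mathbf q+2i\Gamma)^{-1}\big\rangle ,$$

which is at most logarithmic. The vertex thus changes by a relative amount $\tilde O(\Gamma/T)=\tilde O(\tau)$. Static pair lines inside a collision diagram change $\Gamma$ by a relative amount $\tilde O(\tau^2)$.

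**Nonanalytic Fermi-liquid terms.** These are of order $T\tau^2$ [20] and have slope $\tilde O(\tau^2)$. They can vary sharply only through intermediate states that last much longer than $1/T$. Lines that leave one point and meet again after such a time must travel together, with a common velocity $v\hat{\mathbf n}$. Each particle then carries momentum $k_F\hat{\mathbf n}$ and each hole carries $-k_F\hat{\mathbf n}$.

The net charge is one, so $\hat{\mathbf n}=\hat{\mathbf p}$. The singularity therefore lies on the mass shell $\omega=\xi$, where it is rounded on the scale $\Gamma$. A singularity at $\omega=-\xi$ requires a hole accompanied by a charge-two object with no momentum. That is the pair field treated above.

Collecting these estimates,

$$
G^{-1}=(\omega-\xi)\big[1+\tilde O(\tau)\big]+i\Gamma(\omega)+2i\gamma\ln\frac{T}{w-iu}+R . \tag{S6}
$$

The bracket is real and smooth. The remainder obeys

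$$
R=\tilde O(T\tau^2),\qquad \partial_\omega R=\tilde O(\tau^2),\qquad \partial^2_\omega R=\tilde O\big(\tau^2/\min(w,T)\big). \tag{S7}
$$

On the mass shell, $w$ is replaced by $\Gamma$ in the last bound. Although $R$ is comparable to the logarithm in size, its slope is much smaller than $\gamma/w$ when $w$ is exponentially smaller than $T$. The existence of the second branch uses only this bound on the slope.

## III. Maxima of the spectral weight function

Write $G^{-1}=\delta+i\Gamma_{\rm tot}$, so that $A=2\Gamma_{\rm tot}/(\delta^2+\Gamma_{\rm tot}^2)$. Primes denote frequency derivatives. By Eqs. (S6) and (S7),

$$\Gamma_{\rm tot}=\Gamma\,[1+\tilde O(\tau)],\qquad \delta'=1+\tilde O(\tau),\qquad \Gamma_{\rm tot}'=\tilde O(\tau),\qquad \Gamma\,\Gamma_{\rm tot}''=\tilde O(\tau).$$

The stationary points of $A$ satisfy

$$
\Gamma_{\rm tot}'\,(\delta^2-\Gamma_{\rm tot}^2)=2\,\Gamma_{\rm tot}\,\delta\,\delta' . \tag{S8}
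$$

There is one solution with $|\delta|\ll\Gamma$, the Lorentzian quasiparticle peak. It is unique because $\Gamma\,\Gamma_{\rm tot}''\ll1$. Any other solution has $|\delta|\simeq2\Gamma/|\Gamma_{\rm tot}'|$, which is at least $T$ times a fixed power of $\lambda$.

At such distances $A\simeq2\Gamma_{\rm tot}/(\omega-\xi)^2$. Up to errors $\tilde O(\tau^2)$, the sign of $A'$ is that of

$$
S(\omega)=B(\omega)-\frac{2\gamma u}{w^2+u^2},\qquad
B=\Gamma'-\frac{2\Gamma}{\omega-\xi}=-2c\,\frac{\omega\xi+\pi^2T^2}{\omega-\xi}. \tag{S9}
$$

Since

$$B'=\frac{2c(\xi^2+\pi^2T^2)}{(\omega-\xi)^2}>0,$$

the background alone has no second maximum. A maximum needs $S=0$ and $S'\le0$. The latter condition requires $|u|<w$ and $2\gamma/w^2\ge B'$, so $w=\tilde O(T\tau^{1/2})$.

A second maximum therefore lies at $\omega\simeq-\xi$, with $|\xi|\gg w$. There we may linearize $B=b+b_1u$, with

$$
b=c\,\frac{\pi^2T^2-\xi^2}{\xi},\qquad b_1=c\,\frac{\xi^2+\pi^2T^2}{2\xi^2}.
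$$

In terms of $y=u/w$ and $\theta=2\gamma/(b_1w^2)$,

$$
S=b+b_1w\Big[y-\frac{\theta y}{1+y^2}\Big].
$$

The bracket is odd in $y$. It increases everywhere if $\theta\le1$, and has a single decreasing interval if $\theta>1$. Hence a second maximum exists if and only if

$$
\theta>1\quad\text{and}\quad|b|<b_1w\,M(\theta),\qquad M(\theta)=\max_{y>0}\Big[\frac{\theta y}{1+y^2}-y\Big]. \tag{S10}
$$

We have $0<M(\theta)<\theta/2$ for $\theta>1$, and $M\simeq\theta/2$ for large $\theta$.

**The temperature $T^*$.** At $|\xi|=\pi T$ we have $b=0$ and $b_1=c$, so Eq. (S10) holds whenever $w^2<2\gamma/c$.

Conversely, suppose $w^2>2\gamma/c$. Then Eq. (S10) implies $|b|<\gamma/w=\tilde O(\tau^{3/2})$. This forces $|\xi|=\pi T[1+\tilde O(\tau^{1/2})]$, where $b_1\simeq c$ and $\theta<1$. No momentum then has a second maximum.

The threshold is thus $w^2=2\gamma/c$. At this point $w\gg\Gamma$, so $w\simeq v\kappa$ and

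$$
\ln\frac{T^*}{T_c}=\frac{\ell^2}{v^2}\,\frac{2\gamma}{c}=\frac{7\zeta(3)}{24}\,\frac{\gamma}{\Gamma_0}=\frac{\pi^3T_c^3}{8\,\varepsilon_F^2\,\Gamma_0}.
$$

By Eq. (S7) the relative error is $\tilde O(\tau^{1/2})$. Inserting $\Gamma_0=\pi\lambda^2T^2/2\varepsilon_F$ gives Eq. (3).

**The extent of the branch.** For $\theta\gg1$, Eq. (S10) becomes $|b|<\gamma/w$, which is Eq. (4). At $T_c$ it reads

$$c^2\,|\xi^4-\pi^4T^4|<\gamma|\xi| .$$

Since $\gamma/(c^2T^3)\propto\lambda^{-4}\gg1$, the end points are $\Gamma_0^2/\gamma$ and $(\gamma/c^2)^{1/3}$. This is Eq. (5).

The inequality $|b|<\gamma/w$ is necessary at every temperature, and $w\ge\Gamma_0$. There is thus no second maximum for $|\xi|<\Gamma_0^2/\gamma$, to leading order, at any $T\ge T_c$. In particular the peak at $k_F$ is never split.

## IV. Density of states from the spectral weight function

Because $\Sigma_s\ll\Gamma_0$, the change in the Green's function at $|\omega|\ll T$ is $\Sigma_s/(\omega-\xi+i\Gamma_0)^2$. We insert the time integral (S5) and use

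$$
\int d\xi\,\frac{e^{i\xi s}}{(\omega-\xi+i\Gamma_0)^2}=-2\pi s\,e^{i(\omega+i\Gamma_0)s}\qquad(s>0).
$$

The relative change in the density of states $\mathcal N$ is then

$$-2\,\mathrm{Re}\int_0^\infty ds\,s\,C(vs)\,e^{2i(\omega+i\Gamma_0)s}.$$

Adding the slope of the free density of states,

$$
\frac{\mathcal N(\omega)}{N_0}\simeq1+\frac{\omega}{2\varepsilon_F}-\frac{4\gamma w_d}{w_d^2+4\omega^2},\qquad w_d=v\kappa+2\Gamma_0 . \tag{S11}
$$

Regular terms change the background slope by a relative amount $O(\lambda)$.

The slope of the last term is most negative at $\omega=-w_d/2\sqrt3$, where it equals $-3\sqrt3\,\gamma/w_d^2$. A local minimum therefore exists if and only if

$$
w_d^2<6\sqrt3\,\gamma\,\varepsilon_F . \tag{S12}
$$

This holds at $T_c$, since $\Gamma_0^2/(\gamma\varepsilon_F)\propto\lambda^4\tau$. At the threshold $w_d\simeq v\kappa$, and Eq. (2) gives $t=(3\sqrt3\,\pi/8)\,\tau$, which is Eq. (6).

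## V. Gas with many components

In the $Sp(2N)$ model [8] the pair propagator is $\mathcal D/N$, and the self-energy is of order $1/N$ at any coupling. At small momentum and frequency,

$$\mathcal D^{-1}=r+\rho q^2-dz,$$

with $\rho>0$, and $\mathrm{Im}\,d>0$ when $\mu>0$. The constant term is

$$
r=-\frac{m}{4\pi a}-\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{\tanh(\xi_k/2T)}{2\xi_k}-\frac{m}{k^2}\right]. \tag{S13}
$$

The contour shift of Sec. I still works near $q=0$. For small $\sigma$ and $q$, a zero of $\mathcal D^{-1}$ would need $\mathrm{Im}\,z\le O(\sigma^2,\sigma q)$, whereas $\mathrm{Im}\,z=\sigma$. Equations (S5) and (S11) therefore hold with

$$\gamma=\frac{T}{8\pi N\rho v},\qquad \kappa^2=\frac r\rho,\qquad v=\sqrt{2\mu/m},$$

and with background slope $1/2\mu$.

In condition (S12), with $\mu$ in place of $\varepsilon_F$, the stiffness $\rho$ cancels. The dip exists for

$$
r<\frac{3\sqrt3\,mT}{8\pi Nv}. \tag{S14}
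$$

At this threshold $v\kappa\propto N^{-1/2}$, while $\gamma$ and $\Gamma$ are of order $1/N$ up to logarithms. The relative corrections are thus of order $N^{-1/2}$, again up to logarithms. Here $r$ is measured from the true transition, so the $1/N$ shift of $T_c$ drops out of $T_d-T_c$.

It remains to find $dr/dT$ at fixed density. Differentiating Eq. (S13) gives

$$T\,\partial_Tr=\int\frac{d^3k}{(2\pi)^3}\,[-f'(\xi_k)]=K .$$

The integral in Eq. (S13) is homogeneous of degree $1/2$ in $(T,\mu)$. At $r=0$ this gives $\mu\,\partial_\mu r=m/8\pi a-K$. The density is homogeneous of degree $3/2$, so $T\,d\mu/dT=\mu-3n/2K$. Hence

$$
T\frac{dr}{dT}=K+\Big(\frac{m}{8\pi a}-K\Big)\Big(1-\frac{3n}{2K\mu}\Big)=\frac{m}{8\pi a}+\frac{3n}{2\mu}\Big(1-\frac{m}{8\pi aK}\Big). \tag{S15}
$$

This is positive, because $r$ rises with $T$, falls with $\mu$, and $\mu$ falls with $T$. Dividing the right side of Eq. (S14) by Eq. (S15) gives Eq. (7).

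At unitarity, with $n=k_F^3/6\pi^2$ and $\varepsilon_F=k_F^2/2m$,

$$
\frac{T_d-T_c}{T_c}\simeq\frac{3\sqrt3\,\pi}{8N}\,\frac{T_c}{\varepsilon_F}\sqrt{\frac{\mu}{\varepsilon_F}}=\frac{0.88}{N},
$$

using the $N=\infty$ values $\varepsilon_F/T_c=2.014$ and $\mu/T_c=1.504$ [8].

Finally, take $1/a\le0$, so that $\mathcal D$ has no bound-state pole, and fix a small $\xi\ne0$. As $N\to\infty$, the function $NA$ near $\omega=-\xi$ tends to $-2N\,\mathrm{Im}\,\Sigma/(\omega-\xi)^2$, which is independent of $N$. The ridge contributes a slope proportional to $\pm1/\kappa$ at $u=\mp v\kappa$. All other contributions to the slope are $O(\ln\kappa)$. A second maximum therefore exists for all $\kappa$ below an $N$-independent value, that is, in a finite window above $T_c$.
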